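# Tensor powers of the minimal representation of a conformal group

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Let $G$ be the conformal group of a simple non-Euclidean real Jordan algebra of rank $n\ge2$, and let $P=LN$ be the parabolic subgroup whose nilradical is that algebra. We leave out the groups $O_{p,q}$ with $p\ne q$; the others are listed in the appendix. Let $\mathcal O_1\subset N^*$ be the $L$-orbit of rank one. Dvorsky and Sahi [DS2] extended the representation of $P$ on $L^2(\mathcal O_1)$ to a spherical unitary representation $\pi_1$ of $G$, and decomposed
$$\Pi_k=\pi_1^{\otimes k}$$
for $1<k<n$. Their answer involves a reductive homogeneous space $G_k/H_k$ and a correspondence $\theta_k$:
$$L^2(G_k/H_k)=\int^\oplus m(\kappa)\,\kappa\,d\mu(\kappa),\qquad \Pi_k=\int^\oplus m(\kappa)\,\theta_k(\kappa)\,d\mu(\kappa).\tag{1}$$

In [DS3] they treated all tensor products of total rank at most $n$, which adds the case $k=n$. The models have been developed further in [HKM], [MS] and [FL], and a tensor square is studied in [Dv]. We know of no general decomposition for $k>n$. Two questions arise:

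1. How far does formula (1) persist?
2. What takes its place afterwards?

Put $k_0=2n$ for $GL_{2n}(\mathbb R)$, $GL_{2n}(\mathbb C)$, $GL_{2n}(\mathbb H)$, $Sp_{2n}(\mathbb C)$ and $Sp_{n,n}$. For the orthogonal group of a space of dimension $\ell\ge7$ put $k_0=\lceil \ell/2\rceil$; this is again $2n$ for $O_{2n,2n}$ and $O_{4n}(\mathbb C)$. The three smaller orthogonal groups are counted as $Sp_4(\mathbb C)$, $GL_4(\mathbb C)$ and $GL_4(\mathbb R)$. For $E_7(\mathbb C)$ put $k_0=5$. For classical $G$, the spaces $G_k/H_k$ in the appendix make sense for every $k$.

**Theorem 0.1.** *Let $G$ be classical and $1<k<k_0$. Then (1) holds, with $\theta_k$ as defined in section 2. Outside a null set, each $\theta_k(\kappa)$ is irreducible or zero, and the non-zero ones are pairwise inequivalent. If $G$ is a complex group or a general linear group, almost all of them are non-zero.*

Let $\bar G$ be the identity component of $G$ modulo its center.

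**Theorem 0.2.** *If $G\neq E_{7(7)}$, then as representations of $\bar G$,*
$$\Pi_k\simeq L^2(\bar G)\quad\text{if and only if}\quad k\ge k_0 .$$
*For $G=E_{7(7)}$ this equivalence holds for $k\ge7$ and fails for $k\le4$, while $\Pi_5$ and $\Pi_6$ embed in $L^2(\bar G)$.*

That high powers embed in $L^2(\bar G)$ follows easily from the decay of matrix coefficients. The content of the theorem is that nothing is missing, not even one discrete series, and that $k_0$ is exact. For complex groups, $k_0$ turns out to be the least number of long root vectors that generate the simple Lie algebra [CSUW].

For $E_7(\mathbb C)$ one power lies between $n=3$ and $k_0=5$. We number simple roots $\alpha_i$ and fundamental weights $\varpi_i$ as in Bourbaki.

**Theorem 0.3.** *Let $G$ be the adjoint group $E_7(\mathbb C)$. Let $Q$ be the parabolic subgroup whose Levi factor has simple roots $\alpha_2,\alpha_5,\alpha_7$, and put $A=Q/[Q,Q]\simeq(\mathbb C^*)^4$. Then*
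$$\Pi_4\simeq\infty\cdot\int^\oplus_{\widehat A/W(F_4)}\operatorname{Ind}_Q^G\chi\;d\chi ,$$
*where $d\chi$ is Haar measure. Outside a null set the integrands are irreducible and pairwise inequivalent.*

Together with [DS3], these theorems cover every pair $(G,k)$ except $G=E_{7(7)}$ with $k=4,5,6$. We do not obtain the decomposition in those three cases. For $O_{p,p}$ and $Sp_{n,n}$ the vanishing of $\theta_k(\kappa)$ is decided by an explicit integral, which we do not translate into Langlands parameters.

Theorem 0.1 is an application of Li's construction of theta lifts [Li], taken outside the stable range as in [He] and [GMS]. The other two theorems require more. General results of Benoist–Kobayashi [BK] and Harris–Oshima [HO] give temperedness and asymptotic supports for homogeneous spaces of the kind we shall meet, whereas we need the exact measure class.

## 1. Preliminaries

Induction is normalized, and $L^2$-spaces consist of half-densities. We write $\Pi\preceq\Pi'$ if $\Pi$ is contained in a multiple of $\Pi'$.

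The representation $L^2(\bar G)$ has infinite multiplicities, and $L^2(\bar G)\otimes\pi_1\simeq L^2(\bar G)$. So once some $\Pi_k$ is the regular representation, all higher powers are too.

### 1.1 Matrix coefficients

Let $K$ be a maximal compact subgroup, and let $|g|$ be the distance from $K$ to $gK$. Write $\phi_\lambda$ for the spherical function with real dominant parameter $\lambda$, so that $\phi_\rho=1$, and put $\Xi=\phi_0$. For complex groups we use the absolute value $z\bar z$, so that $\rho$ is the usual half sum. On the closed positive chamber [NPP],
$$\phi_\lambda(\exp X)\asymp e^{(\lambda-\rho)(X)}\prod(1+\alpha(X)),\tag{2}$$
where the product is over the positive indivisible roots orthogonal to $\lambda$.

By [DS2], $\pi_1$ embeds in a spherical degenerate principal series with real parameter. Hence the coefficients of its smooth vectors are $O(\phi_{\lambda_1})$, where $\lambda_1$ is its Satake parameter. The embedding gives
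$$\rho-\lambda_1=(1,\dots,1,0,0),\qquad(1,\dots,1,\tfrac12,0),\qquad\varpi_4\tag{3}$$
in types $D$, $B$ and $E_7$. In particular, when an orthogonal group comes from two Jordan algebras, both give the same $\pi_1$.

The spherical vector of [DS2] is a positive $K$-Bessel function on $\mathcal O_1$. Convolving it with Schwartz functions on $N$, we see that $C_c^\infty(\mathcal O_1)$ consists of smooth vectors.

### 1.2 Rapidly decreasing representations

Here $G$ may be any real reductive group. Call a unitary representation $\Pi$ *rapidly decreasing* if it has a dense space $\mathcal D$ of smooth vectors, stable under $G$ and $\mathfrak g$, whose coefficients $F$ satisfy
$$\int_G|F(g)|\,\Xi(g)(1+|g|)^a\,dg<\infty\quad\text{for all }a.$$
By the Sobolev inequality, this says that the coefficients lie in Harish-Chandra's Schwartz space.

The Plancherel formula then gives $\Pi=\int^\oplus\sigma\otimes\mathcal M_\sigma\,d\sigma$, where $d\sigma$ is Plancherel measure. Here $\mathcal M_\sigma$ is the Hilbert space defined on $\mathcal D\otimes\bar\sigma^\infty$ by the form
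$$\int_G\langle\Pi(g)v,v'\rangle\,\overline{\langle\sigma(g)w,w'\rangle}\,dg\tag{4}$$
(compare [SV, §6.2]). The next lemma is the usual unfolding of such an integral.

**Lemma 1.1.** *Let $\Pi$ be rapidly decreasing and let $R=MU$ be a parabolic subgroup. The form $\int_U\langle\Pi(u)v,v'\rangle du$ defines a rapidly decreasing unitary representation $\Pi_U$ of $M$. For almost every tempered $\tau$, the multiplicity of $\operatorname{Ind}_R^G\tau$ in $\Pi$ equals that of $\tau$ in $\Pi_U$.*

*Proof.* The form is positive because $U$ is amenable. After the usual twist, the coefficients of $\Pi_U$ are the Harish-Chandra transforms of those of $\Pi$, so they are Schwartz functions.

For $\sigma=\operatorname{Ind}\tau$, the decomposition $G=MUK$ turns (4) into
$$\int_{K\times K}\int_M\langle\Pi_U(m)k^{-1}v,k'^{-1}v'\rangle\,\overline{\langle\tau(m)w(k),w'(k')\rangle}\,dm\,dk\,dk'.$$
Thus $v\otimes\bar w\mapsto\int_Kk^{-1}v\otimes\overline{w(k)}\,dk$ is an isometry of multiplicity spaces. Its image is dense, as one sees by concentrating $w$ near the base point. Finally, $\operatorname{Ind}\tau$ is irreducible for almost all $\tau$. ∎

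We shall compute $\Pi_U$ on compactly supported functions in two ways.

- If $U$ acts freely on an $R$-stable open subset $Y$ of the underlying space, Fubini's theorem gives $\Pi_U\supset L^2(U\backslash Y)$.
- Suppose that $U$ is abelian and acts at the point $x$ by a character $s(x)$. Let $Y$ be the part of $s^{-1}(0)$ where $s$ is a submersion. Fourier inversion gives $\Pi_U\supset L^2(Y)$.

**Lemma 1.2.** *Let $H$ be a closed unimodular subgroup on which all the functions $\Xi(h)(1+|h|)^a$ are integrable.*

*(1) $L^2(G/H)$ is rapidly decreasing, and $\mathcal M_\sigma\ne0$ if and only if $\int_H\langle\sigma(h)w,w\rangle dh\neq0$ for some smooth $w$.*

*(2) Suppose that $G$ is connected and semisimple, and that $H$ is connected and stable under the Cartan involution. Let $\sigma$ be a discrete series, and let $w\neq0$ be a $K\cap H$-fixed vector in its lowest $K$-type. Then this integral is positive.*

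*Proof.* For (1), unfold (4) with $\mathcal D=C_c^\infty(G/H)$. For (2), write $H=\exp(\mathfrak h\cap\mathfrak p)(K\cap H)$. One has $\langle\sigma(g)w,w\rangle>0$ for all $g\in\exp\mathfrak p$ and all non-zero $w$ in the lowest $K$-type of a discrete series [FJ], [Su, Theorem 1.5]. ∎

This use of positivity to detect periods is due to J.-S. Li and B. Sun.

### 1.3 Semidirect products and quadrics

Let $M$ act algebraically on a vector group $U$, and let $H\subset M$ be an algebraic subgroup. The Fourier transform on $U$ gives Mackey's formula
$$L^2(MU/H)=\int^\oplus_{\widehat U/H}\operatorname{Ind}_{M_\psi U}^{MU}\bigl(L^2(M_\psi/H_\psi)\otimes\psi\bigr)\,d\psi.\tag{5}$$
In particular, if $H$ acts generically freely on $\widehat U$, then $L^2(HU/H)$ and $L^2(HU)$ are quasi-equivalent.

Consider a quadratic space over $\mathbb F=\mathbb R$ or $\mathbb C$ of Witt index at least $2$. Let $C_0$ be its light cone and $C_1$ a non-zero level set of the form. Then $L^2(C_0)$ is the integral, over the unitary characters $\chi$ of $\mathbb F^*$, of degenerate principal series $I(\chi)\simeq I(\chi^{-1})$. The continuous part of $L^2(C_1)$ is the same integral taken modulo $\chi\sim\chi^{-1}$, and over $\mathbb C$ there is no discrete part [St], [BS]. Hence
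$$L^2(C_0)\subset2L^2(C_1),\qquad\text{with equality if }\mathbb F=\mathbb C.\tag{6}$$

**Lemma 1.3.** *Let $V=E+Z$ be a quadratic space, with $Z$ isotropic. An isometry $g$ that preserves $Z$ and fixes $E$ pointwise is trivial.*

*Proof.* For $z\in Z$ we have $gz-z\in Z\cap E^\perp\subset V^\perp=0$. ∎

## 2. Tensor powers below the threshold

### 2.1 The oscillator representation

Let $G$ be the full isometry group of a space $V$, orthogonal, symplectic or quaternionic. Then $G_k$ is the isometry group of $W_k=W_1^{\oplus k}$, the groups $G$ and $G_k$ form a dual pair, and $H_k=G_1^k$. Let $\omega$ be the oscillator representation and $\mathcal S$ its space of smooth vectors.

For $H\subset G_k$, let $\omega_H$ be the representation of $G$ defined by the form $\int_H\langle\omega(h)\varphi,\varphi'\rangle dh$ on $\mathcal S$, provided this form converges and is positive. For $k=1$ the pair is in the stable range, and $\omega_{G_1}$ is irreducible [Li]. It is spherical, and by [Pr] it has the Satake parameter of $\pi_1$. So it is $\pi_1$, and
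$$\Pi_k=\omega_{H_k}\quad\text{for every }k.$$

The coefficients of $\mathcal S$ on $G_k$ are $O(\Psi)$. Here $\Psi$ is bi-invariant under a maximal compact subgroup $K_k$, and equals $e^{-b\sum|x_i|}$ in the standard coordinates on a split torus. If $\rho_1$ is the largest coordinate of $\rho(G_k)$, then
$$(b,\rho_1)=(\ell/2,\ k),\qquad(n,\ k/2-1),\qquad(4n,\ 2k-3)$$
for $G$ orthogonal, $Sp_{2n}(\mathbb C)$ and $Sp_{n,n}$ respectively. Thus $\Psi\Xi$ is integrable for $k<k_0$. If $G_k=Sp_4$, then even $\Psi\Xi^{1/2}$ is integrable, because $\ell\ge7$.

Assume $k<k_0$. Call a unitary representation $\tau$ of $G_k$ *allowed* if it is tempered, or if $G_k=Sp_4$ and $\tau\otimes\tau$ is tempered. By [CHH], its $K_k$-finite coefficients are at most $C\|u\|\|u'\|\Xi$, respectively $C\|u\|\|u'\|\Xi^{1/2}$, where $C$ depends only on the $K_k$-types. So the form
$$(\varphi\otimes u,\varphi'\otimes u')=\int_{G_k}\langle\omega(x)\varphi,\varphi'\rangle\langle\tau(x)u,u'\rangle\,dx\tag{7}$$
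converges. When it is positive, it defines a unitary representation $\theta_k(\tau)$ of $G$.

**Proposition 2.1.** *Let $H\subset G_k$ be closed and unimodular, and suppose that $L^2(G_k/H)=\int^\oplus m_H(\kappa)\kappa\,d\mu_H$ is allowed. Suppose also that (7) is positive for this representation, or equivalently that the form defining $\omega_H$ is positive. Then*
$$\omega_H=\int^\oplus m_H(\kappa)\,\theta_k(\kappa)\,d\mu_H(\kappa).$$
*Almost every $\theta_k(\kappa)$ is either zero or the Howe lift of the contragredient of $\kappa$.*

*Proof.* Let $f\in C_c^\infty(G_k)$ be left $K_k$-finite. Put
$$u(x)=\int_Hf(xh)\,dh,\qquad\varphi_f=\int f(x)\,\omega(x^{-1})\varphi\,dx.$$
A change of variables turns (7) into $\int_H\langle\omega(h)\varphi_f,\varphi'_{f'}\rangle dh$. The same computation with $\Psi$ and with $f,f'\ge0$ shows that $\Psi$ is integrable on $H$. The vectors $u$ are dense in each isotypic space, and the $\varphi_f$ are dense in $\mathcal S$. So the two positivity conditions agree, and $\omega_H=\theta_k(L^2(G_k/H))$.

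By the uniform bound and Fubini's theorem, (7) is the integral of the corresponding forms for the constituents $\kappa$. We may cut $u$ down to any measurable set of $\kappa$. Using a countable dense set of vectors, we see that almost all these forms are positive. The direct integral formula follows.

The image in $\theta_k(\kappa)$ of the Fock model tensored with the $K_k$-finite vectors of $\kappa$ is dense. It is a quotient of Howe's maximal quotient, which has finite length and, if non-zero, a unique irreducible quotient [Ho]. The image is unitary, hence semisimple, hence irreducible or zero. ∎

The next lemma uses the doubling method [Ra].

**Lemma 2.2.** *Let $G=Sp_{2n}(\mathbb C)$ or $Sp_{n,n}$, and $k=2n$. Every $F\in C_c^\infty(G)$ has the form $F(g)=\operatorname{tr}(\omega(g)B)$ for an operator $B$ with Schwartz kernel. In particular $L^2(G)\preceq\omega$.*

*Proof.* Put $D=\mathbb C$ or $\mathbb H$ accordingly. The representation $\omega\otimes\bar\omega$ extends to the isometry group $G^\square$ of $V\oplus V^-$. It can be realized on $L^2(M_k(D))$ in such a way that the trace becomes evaluation at $0$.

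For a Schwartz function $\Phi$ put $f_\Phi(x)=(x\Phi)(0)$, $x\in G^\square$. This is a density of weight $s$ on the Siegel flag manifold of $G^\square$, where $s=k/(2k+2)$ or $k/(2k+1)$ respectively. The group $G\times1$ has a free open orbit on this manifold. So it suffices to prove that every smooth $s$-density is some $f_\Phi$.

On the big cell $\mathfrak n^\square$, the density $f_\Phi$ is the Fourier transform of the push-forward of $\Phi$ under the Gram map. This map is a submersion from $GL_k(D)$ onto the non-degenerate forms, which are conull in $(\mathfrak n^\square)^*$.

Suppose that a smooth $(1-s)$-density is orthogonal to all $f_\Phi$. Since $s<\frac12$, it is square-integrable on $\mathfrak n^\square$. Its Fourier transform vanishes on the non-degenerate forms, so it is zero. Thus the $f_\Phi$ include all $K$-finite densities, and by the Casselman–Wallach theorem they include all smooth ones.

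For the last assertion, apply the first to the functions $f^**f$ with $f\in C_c^\infty(G)$. ∎

### 2.2 Proof of Theorem 0.1

For $G=GL_{2n}(D)$, comparison of Satake parameters gives $\pi_1=L^2(\mathbb P(D^{2n}))$. The independent $k$-tuples of lines form one conull orbit. By induction in stages, $\Pi_k$ is parabolically induced from the representation $L^2(G_k/H_k)\otimes1$ of $GL_k(D)\times GL_{2n-k}(D)$. So (1) holds with $\theta_k(\kappa)=\operatorname{Ind}(\kappa\otimes1)$. This representation is irreducible and determines $\kappa$, by [Vo].

For the other groups we check that $L^2(G_k/H_k)$ is allowed. This is clear when $H_k$ is compact. For $Sp_{2k}/SL_2^k$ we use the criterion of [BK]: for even $p$, the space $L^2(G/H)$ is almost $L^p$ if and only if $\rho_{\mathfrak h}\le(p-1)\rho_{\mathfrak g/\mathfrak h}$. Here this reads
$$\sum t_i\le(p-1)\sum(k-i)t_i\qquad(t_1\ge\dots\ge t_k\ge0).$$
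It holds for $p=2$, $k\ge3$, and for $p=4$, $k=2$. Proposition 2.1 now gives (1), and injectivity is part of Howe's theorem.

It remains to prove non-vanishing for complex groups.

Let $G_k=Sp_{2k}(\mathbb C)$. Since $\ell>2k$, the representation $\omega|_{G_k}$ is the tensor product of the representation in Lemma 2.2 with another oscillator representation. The Gaussian in the latter has a nowhere vanishing coefficient. So every function in $C_c^\infty(G_k)$ has the form $\operatorname{tr}(\omega(x)B)$, and (7) cannot vanish identically.

Let $G_k=O_k(\mathbb C)$. Then (7) is the form (4) for $\bar\kappa$ in $\omega=L^2(W_k^n)$. Since $2n>k$, Lemma 1.3 shows that a Borel subgroup, enlarged by $\pm1$, acts generically freely on $W_k^n$. By Lemma 1.1, almost every principal series of $\pm SO_k$ occurs. This group is $O_k$ for odd $k$. For even $k$, almost every $\kappa$ is induced from it. ∎

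### 2.3 The tensor square

Let $\mathcal O_{\min}\subset\mathfrak g$ be the minimal nilpotent orbit. We need the following auxiliary fact, which is close to results in [Dv] and [Sa].

**Lemma 2.3.** *For $G=O_{p,p}$ with $p\ge4$ and for $G=E_{7(7)}$, we have $L^2(\mathcal O_{\min})\subset2\Pi_2$. For $G=E_7(\mathbb C)$ the two sides are equivalent.*

*Proof.* For $O_{p,p}$, the space $G_2/H_2$ is a quadric $C_1$ in $\mathbb R^{3,2}$. The cone $C_0$ is $G_2/H$, where $H=SL_2\ltimes U$ and $U$ is the Siegel radical. By (6) and Proposition 2.1, $\omega_H\subset2\Pi_2$.

In the model $\omega=L^2(V^2)$, integration over $U$ restricts functions to the pairs $(v_1,v_2)$ that span an isotropic plane. Integration over $SL_2$ then pushes them forward to $v_1\wedge v_2\in\mathcal O_{\min}$. So $\omega_H\supset L^2(\mathcal O_{\min})$.

For $E_7$ we compare restrictions to $P$. The orbit $P\cdot y$ of a point $y\in\mathcal O_1\subset\bar{\mathfrak n}$ is conull in $\mathcal O_{\min}$. It fibers over $\mathcal O_1$ with fiber $N/N_y$. The Fourier transform along the fibers identifies $L^2(\mathcal O_{\min})$ with $L^2$ of the set of pairs $(y,\xi)$, $\xi\in T_y\mathcal O_1$, with $N$ acting through $\xi$. In terms of the cross product of the Jordan algebra, the condition on $\xi$ is $y\times\xi=0$. Generically $\xi$ has rank two.

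Fix $\xi=\operatorname{diag}(1,1,0)$, and let $E$ be the traceless part of the upper $2\times2$ block. This is a split quadratic space of dimension $9$, on which the stabilizer of $\xi$ acts by isometries. The equation $y\times\xi=0$ says that $y\in E$. So the fiber over $\xi$ is the cone $C_0\subset E$.

For $\Pi_2$, the fiber over $\xi$ is $\{(y,y'):y+y'=\xi\}$. The map $(y,y')\mapsto y-y'$ identifies it with a quadric $C_1\subset E$. Hence (6) proves the lemma for the restrictions to $P$.

Both representations have rank $2<n$. On their direct sum, $P$ and $G$ therefore generate the same von Neumann algebra [DS2, §3.2]. So every $P$-intertwiner is a $G$-intertwiner. ∎

## 3. The regular representation of a classical group

In subsections 3.1–3.3 we show that $\Pi_k\simeq L^2(\bar G)$ for $k=k_0$.

### 3.1 General linear groups

We work modulo the center. Let $R=MU$ be the stabilizer of a hyperplane, so that $U=D^{k-1}$. Then $\pi_1\simeq\operatorname{Ind}_R^G1$ and $\pi_1|_R\simeq L^2(\widehat U)$.

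The group $M$ has a conull orbit on $\widehat U^{k-1}$. Its stabilizer $C$ is $D^*$ modulo the center. So for a character $\psi\ne1$ of $U$,
$$\Pi_k=\operatorname{Ind}_R^G(\Pi_{k-1}|_R)=\operatorname{Ind}_{M_\psi U}^G\bigl(L^2(M_\psi/C)\otimes\psi\bigr).$$

The unipotent radical of $M_\psi$ is $U'=D^{k-2}$, and $C$ acts on it by conjugation. The action on $\widehat{U'}$ is generically free, because $k-2\ge2$. All non-trivial characters $\psi'$ of $U'$ are conjugate in $M_\psi$. Hence (5) gives
$$L^2(M_\psi/C)\simeq\infty\cdot\operatorname{Ind}_{U'}^{M_\psi}\psi'\simeq\infty\cdot L^2(M_\psi).$$
Therefore $\Pi_k\simeq\infty\cdot\operatorname{Ind}_U^G\psi$, which is the regular representation.

### 3.2 Symplectic groups

Let $G=Sp_{2n}(\mathbb C)$ or $Sp_{n,n}$, and $k=2n$. Then $H_k$ is compact, so $\Pi_k$ is the space of $H_k$-fixed vectors in the even part $\omega^+$ of $\omega$. We still have $b>\rho_1$, so $\omega|_{G_k}=L^2(W_k^n)$ is rapidly decreasing.

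First, $\omega|_G\preceq L^2(G)$. For $Sp_{n,n}$ this restriction is rapidly decreasing, since its pair $(b,\rho_1)$ is $(4n,4n-1)$. For $Sp_{2n}(\mathbb C)$ the pair is $(n,n)$, so the restriction is tempered. By [Pr], corresponding representations of $G$ and $G_k$ have the same infinitesimal character. For either group, a set of tempered representations is Plancherel-null exactly when its holomorphic infinitesimal characters form a Lebesgue-null subset of $\frac12\mathbb Z^n+i\mathbb R^n$. So absolute continuity passes from $G_k$ to $G$.

With Lemma 2.2, this shows that $\omega^+$ is quasi-equivalent to $L^2(\bar G)$. It remains to prove that
$$\dim\kappa^{H_k}=\infty$$
for almost every constituent $\kappa$ of $\omega^+|_{G_k}$.

In the complex case, $\kappa$ is a principal series trivial on $-1$. The finite group $H_k/\pm1$ acts generically freely on the flag manifold, and the claim follows.

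In the quaternionic case, $H_k$ is a compact Cartan subgroup of $G_k$. The generic stabilizer on $W_k^n$ is $G_n$, and Lemma 1.2(1) applies to it. So $\kappa$ has a vector fixed by the compact torus of $G_n$. As $n\ge2$, some weight of $\kappa$ is orthogonal to a non-compact root. In a unitary highest or lowest weight module, a vector of such a weight would be fixed by a non-compact $SL_2$. This is impossible for tempered $\kappa$. So $\kappa$ is neither a highest nor a lowest weight module.

On the $K_k$-finite vectors of $\kappa$, each root vector is either injective or locally nilpotent, since the vectors on which it is nilpotent form a submodule. The roots of $\mathfrak p^+$ are conjugate under the compact Weyl group, and so are those of $\mathfrak p^-$. Hence all non-compact root vectors are injective.

The non-compact roots generate the root lattice, and $\kappa(-1)=1$. So every element of the root lattice is a weight of $\kappa$. Thus infinitely many $U_k$-types of $\kappa$ have trivial central character. Each of them has a zero weight, and the claim follows.

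### 3.3 Orthogonal groups

Let $G$ be $SO(V)$ modulo its center. By (3), $k(\rho-\lambda_1)-\rho$ has a positive coefficient on every simple root. So $\Pi_k$ is rapidly decreasing, and we must show that almost every tempered representation has infinite multiplicity in it.

Use the Jordan algebra of rank two. Then $\mathcal O_1$ is the light cone in a space $V'$ of dimension $\ell-2$, and $L$ acts faithfully on $V'$ by similitudes. Let $Y$ be the set of $(y_1,\dots,y_k)\in\mathcal O_1^k$ that have sum zero and span a non-degenerate subspace $E$ of dimension $k-1$. Every such subspace that contains isotropic vectors arises: take $k$ generic isotropic vectors in it and rescale them. The sum map is a submersion along $Y$, so
$$(\Pi_k)_N\supset L^2(Y).\tag{8}$$

The Gram matrices of the points of $Y$ vary in a space of dimension $k(k-3)/2\ge2$. They are $L$-invariant up to a scalar. Hence every open subset of $Y$ meets a continuum of $L$-orbits.

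Suppose that $G$ is complex. A Borel subgroup of $L$ preserves a maximal isotropic subspace $Z$, and generically $V'=E\oplus Z$. An element of $L$ that fixes a point of $Y$ is an isometry. So by Lemma 1.3 the Borel subgroup acts generically freely on $Y$. Lemma 1.1 now shows that almost every principal series has infinite multiplicity, as required.

For the real groups we need a further lemma.

**Lemma 3.1.** *Let $V=V_1\oplus V_2$ be an orthogonal sum of two spaces of signature $(j,j)$, $j\ge2$. Let $H=SO(V_1)\times C$, where $C\subset SO(V_2)$ is one of the following:*

- *the trivial group;*
- *for $j=3$, the group $\mathbb R_+$ acting by $t^{\pm1}$ on two complementary isotropic subspaces;*
- *for $j=2$, one of the two factors $SL_2(\mathbb R)$.*

*Then $L^2(SO(V)/\pm1)\preceq L^2(SO(V)/H)$. If $C$ is trivial, then $L^2(SO(V))\preceq L^2(SO(V)/H)$.*

*Proof.* Let $a_1\ge\dots\ge a_j\ge0$ and $t\ge0$ be the absolute values of the split coordinates on $H$. The dominant value of $\rho$ is at least $\sum(2j-i)a_i+\binom j2t$. For $j=2$ it is also at least $3a_1+3t$. On the other hand $2\rho_H=\sum(2j-2i)a_i$, with an extra term $2t$ when $C=SL_2$. So Lemma 1.2 applies.

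Almost every tempered representation is induced from a representation $\delta$, square-integrable modulo the center, of a Levi subgroup
$$M=\prod GL_{f_i}(\mathbb R)\times SO(q,q),\qquad f_i\le2,\quad q\text{ even}.$$
If $C\neq1$ we assume $\delta(-1)=1$.

Suppose first that $q<2j$. Put the corresponding isotropic flag in general position. We may require that the projections to $V_1$ of its even-dimensional members have split signature. The largest member is the graph of an anti-isometry between subspaces $Z_1\subset V_1$ and $Z_2\subset V_2$.

If $(h,c)\in H$ fixes the flag, then $c$ fixes the projected flag in $V_2$, and $c$ determines $h|_{Z_1}$. It follows that $c=\pm1$, except that for $C=SL_2$ it may range over a split torus. So, up to $\pm1$, the stabilizer $H'$ is $SO(q/2,q/2)$, possibly multiplied by a one-parameter split torus in the derived group of $M$. It meets the unipotent radical trivially. If $q=2j$, put $H'=H$.

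By Lemmas 1.1 and 1.2(1), it suffices to find $w$ with $\int_{H'}\langle\delta(h)w,w\rangle dh\ne0$. For $q>0$, the discrete series of $SO(q,q)$ are induced from the identity component. Choose $w$ in an irreducible summand for the connected derived group of $M$. The integral then reduces to the identity component of $H'$.

By the branching rule, every irreducible representation of $SO(q)$ has an $SO(q/2)$-fixed vector. So Lemma 1.2(2) finishes the proof, except when $C=SL_2$ and $q=4$.

In that case $K^0=SO(4)\times SO(4)$. For suitable orientations, we need a weight of the form $(a,0;a,0)$ in the lowest $K^0$-type. An irreducible representation of $SO(4)$ has the weight $(0,0)$ if $-1$ acts trivially, and the weight $(1,0)$ otherwise. Since $\delta(-1)=1$, the two factors have the same parity. ∎

Now let $G=SO(p,p)/\pm1$, so that $k=p$.

Let $p=2j+1$. On an open part of $Y$ the space $E$ has signature $(j,j)$. There the stabilizer in $L=\mathbb R_+\times SO(2j,2j)$ is $SO(E^\perp)$. By (8) and Lemma 3.1, $(\Pi_k)_N\supset\infty\cdot L^2(L)$. Since $p$ is odd, every cuspidal Levi subgroup has a factor $GL_1$, and so is conjugate into $L$. Lemma 1.1 completes this case.

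Let $p=2j$. By Lemma 2.3, $2^j\Pi_k\supset L^2(\mathcal O_{\min}^j)$. A point of $\mathcal O_{\min}^j$ is a family of isotropic planes $X_1,\dots,X_j$ with area forms. Generically the planes span a non-degenerate space $V_2$ of dimension $2j$, and the pairings between them give isomorphisms $X_a\to X_b$ for $a\neq b$.

The stabilizer in $O(V_2)$ is the centralizer in $SL(X_1)$ of the composites around loops. It is $SL_2$ for $j=2$, a torus for $j=3$, and $\pm1$ for $j\ge4$. On a non-empty open set, $V_2$ has signature $(j,j)$ and the torus is split. To see this, perturb a Gram matrix whose $2\times2$ blocks are all antidiagonal.

On this set the stabilizer in $SO(V)$ is $\pm H$, with $H$ as in Lemma 3.1. There is a continuum of orbits, because the Killing form of two components is a non-constant invariant. So $2^j\Pi_k\supset\infty\cdot L^2(G)$, which completes this case.

### 3.4 Proof of Theorem 0.2 for classical groups

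It remains to show that $\Pi_k$ is not regular for $k=k_0-1$. We use Theorem 0.1.

For general linear groups, the tempered representations $\operatorname{Ind}(\kappa\otimes1)$ form a Plancherel-null set.

For the other groups, except $O_{2k+1}(\mathbb C)$, the absolute rank of $G_k$ is smaller than that of $G$. By [Pr], the infinitesimal characters of the $\theta_k(\kappa)$ then lie in a proper subvariety. Those occurring in $L^2(\bar G)$ do not.

For $G=O_{2k+1}(\mathbb C)$ we have $k\ge3$, so $\kappa$ is tempered. Also $\kappa(-1)=1$. Its holomorphic infinitesimal character $\Lambda$ therefore has $\sum2\operatorname{Re}\Lambda_i$ even, and the same holds for $\theta_k(\kappa)$. The principal series of $\bar G$ with odd sum are missing. ∎

## 4. The groups of type $E_7$

In subsections 4.1–4.4, $G$ is the adjoint group $E_7(\mathbb C)$ and $\Pi=\Pi_4$.

Let $\gamma_1,\gamma_2,\gamma_3$ be the positive roots orthogonal to the system $D_4$ spanned by $\alpha_2,\dots,\alpha_5$. They are mutually orthogonal, and their half sum is $\varpi_7$. The group $W(E_6)$ is transitive on the orthogonal triples with this half sum; they are the 45 tritangent planes. The half sum of $\alpha_2,\alpha_5,\alpha_7$ is conjugate to $\varpi_7$. So we may conjugate $Q$ to have Levi roots $\pm\gamma_i$.

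Then $A$ is the maximal torus of the adjoint group of type $D_4$. It is also a quotient of the maximal torus of the adjoint group of type $E_6$. We shall use the identity
$$4\varpi_4-\rho=-\varpi_7+\alpha_2+\alpha_3+3\alpha_4+\alpha_5.\tag{9}$$

### 4.1 The spectrum of $\Pi_4$

Let $\mathcal D$ be the completed fourth tensor power of $\pi_1^\infty$. By (2), (3) and (9), its coefficients are $O(\phi_{\varpi_7})$. Cowling [Co] proved that such a bound on a dense subspace implies a uniform one:
$$|\langle\Pi(g)v,w\rangle|\le C\|v\|\|w\|\,\phi_{\varpi_7}(g)\tag{10}$$
for all $K$-finite $v,w$, with $C$ depending only on their $K$-types. The same bound then holds for almost every constituent of $\Pi$. So the real part of its Langlands parameter lies in the convex hull of $W\varpi_7$.

Let $S$ be the centralizer of a root subgroup $SL_2$; it is the image of $Spin_{12}$. Two generic points of $\mathcal O_{\min}$ generate a conjugate of this $\mathfrak{sl}_2$. So Lemma 2.3 gives
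$$4\Pi\simeq L^2(\mathcal O_{\min}^2)\simeq\infty\cdot L^2(G/S).$$
In particular all multiplicities in $\Pi$ are infinite.

Let $I$ be the annihilator of $\mathbb C[G/S]$ in the holomorphic enveloping algebra. It kills $\mathcal D$ and almost every constituent of $\Pi$. By [Kn], its associated variety is the closure of $G\cdot\mathfrak s^\perp$.

We have $\mathfrak s^\perp=\mathfrak{sl}_2\oplus\mathfrak r$, where $\mathfrak r$ is the tangent space of the symmetric space $E_7/A_1D_6$, of rank four. A root subalgebra of type $D_4$ containing $\mathfrak{sl}_2$ contains a Cartan subspace of $\mathfrak r$. So a generic element of $\mathfrak s^\perp$ is conjugate into $D_4$. Its centralizer contains $\mathfrak{sl}_2^3$ and has dimension at least $9+4$. Thus every orbit in the associated variety of $I$ has dimension at most $120$.

Irreducible Harish-Chandra modules are written $J(\Lambda,\Lambda')$, in Zhelobenko's parametrization, with the trivial module equal to $J(\rho,\rho)$. The real part of the Langlands parameter is $\nu=\frac12\operatorname{Re}(\Lambda+\Lambda')$.

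**Lemma 4.1.** *Suppose that $I$ kills $J(\Lambda,\Lambda')$ and that $\nu$ lies in the convex hull of $W\varpi_7$. Then $(\Lambda,\Lambda')$ is conjugate to $(\varpi_7+\lambda,\varpi_7+\lambda')$ for some $\chi=(\lambda,\lambda')\in\widehat A$. In particular the module is a constituent of $\operatorname{Ind}_Q^G\chi$.*

*Proof.* Conjugate so that $\operatorname{Re}\Lambda'$ is dominant, and $\Lambda$ is antidominant for the roots orthogonal to $\Lambda'$. The holomorphic annihilator is then that of the simple module with highest weight $\Lambda-\rho$ [BG], [Jo].

Let $w$ be the element of the integral Weyl group whose inversion set is
$$\Sigma=\{\alpha>0:\langle\Lambda,\alpha\rangle\in\mathbb Z_{>0}\}.$$
By Lusztig's formula [BX], the associated variety of the annihilator has dimension $126-2\mathbf a(w)$, where $\mathbf a$ is Lusztig's function. Hence $\mathbf a(w)\ge3$.

For $\alpha\in\Sigma$, the number $\langle\Lambda',\alpha\rangle$ is also a positive integer. Since $\varpi_7$ is minuscule, $\langle\nu,\alpha\rangle\le1$. Therefore
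$$\langle\Lambda,\alpha\rangle=\langle\Lambda',\alpha\rangle=1\qquad(\alpha\in\Sigma).$$
So $\Sigma$ contains no triple $\alpha,\beta,\alpha+\beta$, and $w$ is fully commutative.

For such $w$, Shi [Sh] proved that $\mathbf a(w)$ is the largest length of a consecutive block of commuting reflections in a reduced word. Hence $\Sigma$ contains three orthogonal roots. This gives $|\nu|^2\ge\frac32=|\varpi_7|^2$. It follows that $\nu\in W\varpi_7$ and that $\nu$ is the half sum of the three roots.

Conjugate these roots to $\gamma_1,\gamma_2,\gamma_3$. Then $\lambda=\Lambda-\varpi_7$ and $\lambda'=\Lambda'-\varpi_7$ are orthogonal to the $\gamma_i$, and $\operatorname{Re}(\lambda+\lambda')=0$. ∎

Call $\chi$ *generic* if the only roots orthogonal to $\operatorname{Im}\lambda$ are the $\pm\gamma_i$. Then $\operatorname{Ind}_Q^G\chi$ is irreducible [Kp, Theorem 16.10]. Comparing imaginary parts, we see that its infinitesimal character determines $\chi$ up to the normalizer of $\{\pm\gamma_i\}$. This normalizer acts on $A$ as $W(F_4)$. So only the measure class remains to be found.

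### 4.2 Leading terms

Let $R=MU$ be the standard parabolic subgroup of type $E_6$ or $D_4$. Fix a split central element $X\in\mathfrak m$ with positive eigenvalues on $\mathfrak u$. Put
$$a_t=\exp tX,\qquad c=4\varpi_4(X)=(\rho-\varpi_7)(X).$$
Let $\pi^M$ be the spherical representation of the adjoint group of $M$ whose parameter is the restriction of $\rho-\varpi_4$. It is the minimal representation of that group, and it is unitary [To]. Put $\Pi^M=(\pi^M)^{\otimes4}$.

The representation $\pi_1$ is the image of the convergent intertwining integral from $R$ to $\bar R$, applied to a twist of $\pi^M$. Langlands' limit formula [BW, IV.4] holds in this situation; the dominated convergence in its proof is immediate, because $\rho-\lambda_1$ is dominant.

Taking the product of four copies, we get continuous maps $\beta,\beta':\mathcal D\to\Pi^M$ with dense images, such that
$$\lim_{t\to\infty}e^{ct}\langle\Pi(a_t)v,w\rangle=\langle\beta v,\beta'w\rangle.\tag{11}$$
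Moreover, $\mathcal Tv(g)=\beta(\Pi(g^{-1})v)$ defines a $G$-map
$$\mathcal T:\mathcal D\to\mathcal I^M=\operatorname{Ind}_{\bar R}^G(\Pi^M\otimes e^{\varpi_7}).$$
The representation $\mathcal I^M$ is not unitary. We give it the norm of $L^2(K,\Pi^M)$.

Fix a $K$-type $\eta$, and denote isotypic spaces by a subscript $\eta$. Choose an even function $h$ with Fourier transform in $C_c^\infty(\mathbb R)$, positive on $\mathbb R\cup i\mathbb R$. For example, take the Fourier transform to be $e^{-x^2}(\psi*\psi)$, with $\psi\ge0$ even, smooth, compactly supported and non-zero.

Let $\Omega$ be the Casimir operator. By finite propagation speed for the wave equation over $G/K$, there is $f_0\in C_c^\infty(G)$ that acts as $h(\sqrt{-\Omega})$ times the projection onto $\eta$. Let $z_1,z_2,\dots$ be the real and imaginary parts of the basic holomorphic Casimir elements, and put $f_i=z_if_0$.

The $f_i$ are self-adjoint and commute. Their joint eigenvalue $a(\sigma)=(a_0,a_1,\dots)$ on $\sigma_\eta$ determines the infinitesimal character of $\sigma$. The same construction applies to $E_6(\mathbb C)$.

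### 4.3 An estimate for $E_6$

**Proposition 4.2.** *Let $M$ be of type $E_6$. Almost every constituent of $\Pi^M$ is a unitary principal series with parameter in $\widehat A$. Haar-null subsets of $\widehat A$ have spectral measure zero.*

*Proof.* Restrict (9) to $E_6$ and apply (2). We find that $\Pi^M$ is tempered, and that the coefficients $F$ of vectors in $\beta\mathcal D$ satisfy
$$\int_{|g|\le r}|F(g)|^2\,dg=O(r^2).\tag{12}$$
Indeed, in polar coordinates the integrand decays exponentially in four of the six simple roots and is bounded in the other two.

The algebraic tensor product of the four Harish-Chandra modules has countable dimension, and $\beta$ maps it onto a dense subspace. So for almost every constituent $\tau$ of $\Pi^M$, it has a non-zero map to $\operatorname{Ind}_{\bar R}^G(\tau\otimes e^{\varpi_7})$. The image contains the unique irreducible submodule, which is therefore killed by $I$. Lemma 4.1 now gives the first assertion, since the conjugating element must fix $\varpi_7$.

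For the second assertion we adapt an argument of Agmon and Hörmander [AH] from Euclidean Fourier analysis. We work on the adjoint group $E_6(\mathbb C)$, so that $a(\sigma)\in\mathbb R^{13}$. By inner regularity it suffices to treat a compact null set $E\subset\widehat A$.

Let $\mathsf m$ be the image under $a$ of the finite measure $a_0(\sigma)^2\dim\sigma_\eta\,d\sigma$. We claim that balls of radius $\epsilon$ centered on $a(E)$ have $\mathsf m$-measure $O(\epsilon^6)$.

For small $\epsilon$, the holomorphic parameters $\Lambda$ in such a ball stay in a fixed bounded set. The six basic invariants $\zeta_i(\Lambda)$ stay in a ball of radius $O(\epsilon)$. The Plancherel density is the squared modulus of the Jacobian of the $\zeta_i$. So on this set $d\sigma\le C|d\zeta_1\wedge\dots\wedge d\zeta_6|$.

Expand this form into $2^6$ real forms. Each is the Jacobian of a polynomial map $\mathbb R^6\to\mathbb R^6$, whose regular fibers have bounded size by Bézout's theorem. The change of variables formula proves the claim.

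Let $r$ be a large odd integer, and let $b\ge1$ exceed the diameter of the range of $a$. Put
$$p_r(x)=C\left(\frac{\sin(r\arcsin s)}{rs}\right)^{20},\qquad s=|x|/b.$$
This is a non-negative polynomial in $x$ of degree $O(r)$. For suitable $C$ it is at least $1$ when $|x|\le1/r$. It is $O((1+r|x|)^{-20})$ when $|x|\le b$.

Choose a maximal $1/r$-separated set $\{x_i\}\subset a(E)$. It has $o(r^4)$ elements, because $a$ is Lipschitz on $E$, and $E$ is a compact null subset of a four-dimensional group. On the range of $a$, the polynomial $p(x)=\sum p_r(x-x_i)$ is non-negative and bounded independently of $r$. On $a(E)$ it is at least $1$.

Form $f=f_0*p(f_0,f_1,\dots)$ in the convolution algebra. This function is supported in $|g|=O(r)$, and
$$\|f\|_2^2=\int p^2\,d\mathsf m\le C\int p\,d\mathsf m=o(r^4)\,O(r^{-6})=o(r^{-2}).$$

Let $v\in\beta\mathcal D$ be of type $\eta$, with diagonal coefficient $F$. The operator $\Pi^M(f)$ is positive, and $a_0$ is bounded below on $E$. So by (12), the spectral mass of $v$ on $E$ is at most
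$$C\langle\Pi^M(f)v,v\rangle=C\int fF=o(r^{-1})\,O(r).$$
This tends to zero. As $\eta$ varies, such vectors span a dense subspace. ∎

### 4.4 Proof of Theorem 0.3

For $M$ of type $D_4$, subsection 3.3 shows that $\Pi^M$ is the regular representation of the adjoint group. Its spectral measure is Haar measure on $\widehat A$.

So for both choices of $M$, almost every fiber of $\mathcal I^M$ has the infinitesimal character of a unitary representation $\operatorname{Ind}_Q^G\chi$. Hence the $f_i$ act on $\mathcal I^M_\eta$ by bounded self-adjoint operators.

For a Borel set $E$ of infinitesimal characters, write $1_E$ for the spectral projection on $\Pi_\eta$ or on $\mathcal I^M_\eta$. If a map $\mathcal D_\eta\to\mathcal I^M_\eta$ commutes with the $f_i$, then the closure of its graph is stable under $1_E$. We use this twice.

*Haar-null sets are null for $\Pi$.* Take $M$ of type $E_6$. By (2) and (10), $e^{ct}\langle\Pi(a_t)v,w\rangle$ is at most $C\|v\|\|w\|$ in absolute value, uniformly in $t$. So the limit (11) extends to a form $B(v,w)$ on all $K$-finite vectors of $\Pi$, continuous on each pair of isotypic spaces.

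By dominated convergence, $B$ is the integral of the corresponding limits for the constituents. By Lemma 4.1, almost every constituent is a Langlands quotient attached to $R$ and $\varpi_7$. Its limit is therefore given by its Langlands embedding. It follows that $v=0$ whenever $B(\Pi(k)v,w)=0$ for all $k\in K$ and all $w$.

By (11), the closure $\Gamma$ of the graph of $\mathcal T$ thus contains no pair $(v,0)$ with $v\ne0$.

Let $E$ be the set of infinitesimal characters coming from a Haar-null subset of $\widehat A$. Its full preimage in $\widehat A$ is still null, by the end of subsection 4.1. By Proposition 4.2, $1_E$ vanishes on $\mathcal I^M_\eta$. For $v\in\mathcal D_\eta$ we get $(1_Ev,0)\in\Gamma$, and hence $1_Ev=0$. As $\eta$ is arbitrary, $E$ is null for $\Pi$. In particular the non-generic $\chi$ can be discarded.

*Null sets for $\Pi$ are Haar-null.* Take $M$ of type $D_4$. Fix a connected component of $\widehat A$, and let $\mathcal Y$ be the Zariski closure of its infinitesimal characters. This is an irreducible variety of dimension four.

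Only finitely many components contribute to $\Pi_\eta$. Choose $z$ in the center $\mathcal Z$ of $U(\mathfrak g_{\mathbb C})$ that is non-zero on $\mathcal Y$ and vanishes on the other varieties arising in this way.

The center of $U(\mathfrak m_{\mathbb C})$ is finite over $\mathcal Z$. So there is a monic polynomial $\sum u_ix^i\in\mathcal Z[x]$ with
$$\sum u_i(X+c)^i\in\bar{\mathfrak u}\,U(\mathfrak g_{\mathbb C}).$$
Let $e$ be the least index for which $u_e$ is non-zero on $\mathcal Y$. Then $zu_i$ kills $\mathcal D_\eta$ for $i<e$. For $v\in\mathcal D_\eta$ and a fixed $K$-finite $w\in\mathcal D$, put
$$g(t)=e^{ct}\Bigl\langle\Pi(a_t)\sum_{i\ge e}u_i(X+c)^{i-e}zv,\ w\Bigr\rangle.$$

The derivative $g^{(e)}$ is a coefficient of a vector in $\bar{\mathfrak u}\,U(\mathfrak g_{\mathbb C})v$. Move the factor in $\bar{\mathfrak u}$ past $a_t$ and apply (10) and (2). We obtain
$$|g^{(e)}(t)|\le Ce^{-\delta t}\|v\|'$$
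for some $\delta>0$ and some Sobolev norm $\|\cdot\|'$ of the $G$-representation $\Pi$.

Since $\beta\circ(X+c)=0$, formula (11) shows that all derivatives of $g$ tend to zero, and that $g(t)\to\langle\beta(u_ezv),\beta'w\rangle$. Integrating from infinity, and using $|g(0)|\le C\|v\|'$, we find
$$|\langle\beta(u_ezv),\beta'w\rangle|\le C\|v\|'.$$

Now $\|\Pi(f_0)v\|'\le C\|v\|$, and the vectors $\beta'w$ are dense. Therefore the map $v\mapsto u_ezf_0\mathcal Tv$ is closable on $\mathcal D_\eta$.

If $E$ is null for $\Pi$, the closure of its graph contains $(0,1_Eu_ezf_0\mathcal Tv)$. So the second entry vanishes. On the chosen component, $u_ezf_0$ acts by a scalar that is non-zero almost everywhere. Hence $1_E\mathcal Tv$ vanishes there. This holds for all components and all $\eta$, and $\beta$ has dense image. So $E$ is null for $\Pi^M$, that is, Haar-null. ∎

### 4.5 Proof of Theorem 0.2 for $E_7$

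By (2) and (9), $\phi_{\lambda_1}^4$ is not $O(\Xi)$. So $\Pi_k$ is not tempered for $k\le4$. On the other hand, $5\varpi_4-\rho$ has a positive coefficient on every simple root. So $\Pi_k$ is rapidly decreasing for $k\ge5$. Both statements hold for the real and the complex group.

*The complex group, $k=5$.* By Theorem 0.3, $\Pi_5$ is an infinite multiple of
$$\Pi'=L^2(G/[Q,Q])\otimes\pi_1.$$
The coefficients of compactly supported smooth sections are $O(\phi_{\varpi_7}\phi_{\lambda_1})$. Since $\varpi_4-\varpi_7$ has a positive coefficient on every simple root, we may take these sections as the space $\mathcal D$ of subsection 1.2.

Integrating over the nilradical opposite to $Q$, on the big cell, we obtain $L^2(A)\otimes\pi_1$. The root subgroups of $\gamma_1,\gamma_2,\gamma_3$ act on $L^2(\mathcal O_1)$ through the three diagonal entries. Let $Y$ be the set of $y\in\mathcal O_1$ with zero diagonal and three non-zero off-diagonal entries, at which the diagonal map is a submersion.

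The set $Y$ is not empty. In the Jordan subalgebra $\Lambda^2\mathbb C^6$, with frame $e_1\wedge e_2$, $e_3\wedge e_4$, $e_5\wedge e_6$, it contains the decomposable element
$$e_1\wedge e_3+e_3\wedge e_5+e_5\wedge e_1.$$
The action of $\mathfrak{gl}_6$ already gives submersivity at this point.

So the representation of the maximal torus furnished by Lemma 1.1 contains $L^2(A\times Y)$. The stabilizer of a point of $A$ consists of the elements $\prod\gamma_i^\vee(t_i)$. Such an element multiplies $y_{ij}$ by $(t_it_j)^{-1}$. It fixes $y$ only if $t_1=t_2=t_3=\pm1$, and then it is trivial in the adjoint group.

Thus the torus acts freely, and almost every principal series occurs in $\Pi'$. Hence $\Pi_5\simeq L^2(G)$.

*The real group, $k=7$.* The stabilizer in $\bar G$ of a point of $\mathcal O_{\min}$ is $J=S\ltimes H$. Here $S$ is the image of $Spin(6,6)$, and $H$ is the Heisenberg group of a half-spin module $\Delta=\mathbb R^{32}$.

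On a conull part of $\mathcal O_1$, the first row of the matrix gives coordinates $\mathbb R^*\times\mathbb R^{16}$. In these coordinates $H$ acts by Schrödinger representations. As $S$ has no non-trivial characters,
$$\pi_1|_J=\int^\oplus_{\mathbb R^*}\omega_t\,dt,$$
where $\omega_t$ is the oscillator representation with central character $t$.

If $t=t_1+\dots+t_5\ne0$, the diagonal form $\langle t_1,\dots,t_5\rangle$ splits as $\langle t\rangle\oplus E$. For each $t\neq0$, the space $E$ has signature $(2,2)$ on a non-empty open set of such tuples. There $\bigotimes\omega_{t_i}\simeq\omega_t\otimes L^2(\Delta\oplus\Delta)$. So
$$\Pi_5|_J\supset\infty\cdot\int^\oplus\omega_t\otimes L^2(\Delta\oplus\Delta)\,dt.\tag{13}$$

We claim that $L^2(S)\preceq L^2(\Delta\oplus\Delta)$. Subgroups of $SL_6$ will be taken modulo $\pm1$.

On an open subset of $\Delta$ the stabilizer in $S$ is $SL_6(\mathbb R)$ [Ig]. Under this group, $\Delta=\mathbb R^2\oplus\Lambda^2\mathbb R^6\oplus(\Lambda^2\mathbb R^6)^*$. Two symplectic forms with three distinct real relative eigenvalues have common stabilizer $C=SL_2(\mathbb R)^3$. Hence $L^2(S/C)\subset L^2(\Delta\oplus\Delta)$.

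Apply (5) to $C\subset SL_6\ltimes\Lambda^2\mathbb R^6\subset S$. The generic $SL_6$-orbits of characters $\psi$ are the level sets of the Pfaffian, with stabilizer $Sp_6(\mathbb R)$. By the loop computation of subsection 3.3, $C_\psi$ is generically a one-dimensional torus, and it is split on a non-empty open set. This set meets every level, since it is stable under $GL_2(\mathbb R)^3$.

Such a torus is the center of a Siegel Levi subgroup of $Sp_6$. It acts freely on the non-trivial characters of the Siegel radical. By (5), $L^2(Sp_6)\preceq L^2(Sp_6/C_\psi)$. A second application of (5), followed by induction to $S$, proves the claim.

The regular representation of $J$ is a multiple of $\int^\oplus\omega_t\otimes L^2(S)\,dt$. So (13) gives $\Pi_5|_J\supset L^2(J)$. By Lemma 2.3,
$$2\Pi_7\supset\operatorname{Ind}_J^{\bar G}(\Pi_5|_J)\supset L^2(\bar G).$$
Since $\Pi_7$ is rapidly decreasing, it is the regular representation. ∎

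## Appendix. The groups and their thresholds

Here $D=\mathbb R$, $\mathbb C$ or $\mathbb H$, and $O_k^*$ is the isometry group of a skew-Hermitian form on $\mathbb H^k$.

| $G$ | Jordan rank | $G_k/H_k$ in Theorem 0.1 | least $k$ with $\Pi_k\simeq L^2(\bar G)$ |
|---|---|---|---|
| $GL_{2n}(D)$ | $n$ | $GL_k(D)/GL_1(D)^k$ | $2n$ |
| $Sp_{2n}(\mathbb C)$ | $n$ | $O_k(\mathbb C)/O_1(\mathbb C)^k$ | $2n$ |
| $Sp_{n,n}$ | $n$ | $O_k^*/(O_1^*)^k$ | $2n$ |
| $O_{2n,2n}$ | $n$ | $Sp_{2k}(\mathbb R)/SL_2(\mathbb R)^k$ | $2n$ |
| $O_{4n}(\mathbb C)$ | $n$ | $Sp_{2k}(\mathbb C)/SL_2(\mathbb C)^k$ | $2n$ |
| $O_{p,p}$, $p\ge4$ | $2$ | $Sp_{2k}(\mathbb R)/SL_2(\mathbb R)^k$ | $p$ |
| $O_\ell(\mathbb C)$, $\ell\ge7$ | $2$ | $Sp_{2k}(\mathbb C)/SL_2(\mathbb C)^k$ | $\lceil\ell/2\rceil$ |
| $E_7(\mathbb C)$ | $3$ | | $5$ |
| $E_{7(7)}$ | $3$ | | $5$, $6$ or $7$ |
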